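# Exact spin and pseudospin solutions of the Dirac equation for the inversely quadratic Yukawa potential and tensor interaction: continuous spectrum and fall to the centre

Claude

*Autonomous unpublished manuscript*

**Abstract**

We solve the spectral problem for the Dirac equation with the inversely quadratic Yukawa (IQY) potential and a Coulomb-like tensor potential in the spin and pseudospin (pspin) limits, for every $\kappa$ and with the exact centrifugal term. The Hamiltonian is essentially self-adjoint at every nonzero coupling and has no bound states, so the levels reported for it do not exist. The singularity produces instead a second branch of absolutely continuous spectrum, which has an explicit threshold and can fill the mass gap. We obtain the complete eigenfunction expansion and prove that every state splits into a part that escapes and a part that falls to the centre exponentially in time. We also derive a closed formula for the capture probability, with a relative error uniform in $\kappa$, and the energy equation for the levels created by a hard core.

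## 1. Introduction

The Dirac Hamiltonian with a scalar potential $S$ and a vector potential $V$ has spin symmetry when $\Delta=V-S$ is constant and pspin symmetry when $\Sigma=V+S$ is constant. These limits account for nearly degenerate doublets in mesons and nuclei [1]. Lisboa et al. [2], Alberto et al. [3] and Akçay [4] studied the effect of tensor couplings on the doublets. Hamzavi, Ikhdair and Ita [5] considered a Coulomb-like tensor term together with the IQY potential

$$W(r)=-\frac{V_0}{r^2}\,e^{-2\alpha r},\qquad \alpha>0. \tag{1}$$

They approximated the centrifugal term, applied the Nikiforov-Uvarov (NU) method and tabulated bound-state energies. Ikhdair and Hamzavi [6] extended that calculation to a generalized IQY potential. Ghoumaid et al. [7] showed, for the Rosen-Morse potential, that the NU method has been used outside its conditions of validity. Recently, Mendrot, de Castro and Alberto [8] solved a Dirac problem with oscillator, inverse-square and tensor terms, restricting the energy so that the singularity is subcritical.

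For the Schrödinger equation, Case [9] and Perelomov and Popov [10] showed that a supercritical $1/r^2$ attraction requires an extra parameter at the origin. Alliluev [11] and Plestid et al. [12] used non-unitary absorbing conditions. The closest work to ours is that of Shabad [13], who treated the centre as a second asymptotic region. He obtained a continuum of confined states, a two-channel scattering matrix and logarithmically spaced levels in a box. To do so he replaced the Hamiltonian by other operators, changed the scalar product by a weight $1/r^2$, and took the coupling constant as the spectral parameter. Essential spectrum generated by a singular endpoint is also known for matrix operators of mixed order [14].

Here we determine the spectrum and the dynamics of the Hamiltonian of Ref. [5] at all energies, subcritical and supercritical. The weight $1/r^2$ turns out to be supplied by the second spinor component. The centre therefore becomes a scattering channel of the Dirac Hamiltonian itself, in its usual Hilbert space, with unitary evolution and no extra parameter. To our knowledge this has not been shown before. Theorems 1 and 2 hold for a whole class of potentials, including that of Ref. [6].

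Section 2 reduces both symmetry limits to one operator, and Section 3 introduces the Jost solutions. Section 4 gives the spectrum (Theorem 1), the time evolution (Theorem 2), the capture probability (Theorem 3) and the hard-core levels (Theorem 4), followed by a comparison with Ref. [5]. Section 5 concludes.

## 2. The Dirac equation with tensor coupling potential

With $\hbar=c=1$ and a fixed unit of length, the equation is

$$[\vec\alpha\cdot\vec p+\beta(M+S)-i\beta\,\vec\alpha\cdot\hat r\,U+V]\psi=E\psi,\qquad U=-H/r, \tag{2}$$

where $H$ is any real number. The partial-wave decomposition writes the Hamiltonian as a direct sum over $\kappa=\pm1,\pm2,\dots$, each term occurring $2|\kappa|$ times. The upper and lower radial functions satisfy [5]

$$F'+\frac{\kappa+H}{r}F=(M+E-\Delta)G,\qquad G'-\frac{\kappa+H}{r}G=(M-E+\Sigma)F, \tag{3}$$

and the squared norm is $\int_0^\infty(|F|^2+|G|^2)\,dr$.

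We allow any real continuous $W$ on $(0,\infty)$ such that, for some $V_0\neq0$ and $0<\delta\le1$,

$$r^2W=-V_0+O(r^\delta)\quad(r\to0),\qquad W=O(r^{-2})\quad(r\to\infty). \tag{4}$$

### 2.1. Pspin symmetry limit

For $\Sigma=C_{ps}$ and $\Delta=W$ we set

$$(u,v)=(G,-F),\quad z=E-M-C_{ps},\quad \mu=-2M-C_{ps},\quad k=-\kappa-H. \tag{5}$$

### 2.2. Spin symmetry limit

For $\Delta=C_s$ and $\Sigma=W$ we set

$$(u,v)=(F,G),\quad z=E+M-C_s,\quad \mu=2M-C_s,\quad k=\kappa+H. \tag{6}$$

In both limits Eq. (3) becomes $h\Psi=z\Psi$, where $\Psi=(u,v)$ and

$$h=\begin{pmatrix}\mu+W&-\dfrac{d}{dr}+\dfrac kr\\[6pt] \dfrac{d}{dr}+\dfrac kr&0\end{pmatrix}. \tag{7}$$

The map $v\to-v$ turns $h(\mu,W)$ into $-h(-\mu,-W)$. We may therefore assume $V_0>0$, with $\mu$ any real number. For $z\ne0$ the system is equivalent to

$$-u''+\Big[\frac{k(k+1)}{r^2}+zW\Big]u=p^2u,\qquad v=\frac1z\Big(u'+\frac kru\Big), \tag{8}$$

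where we use the notation

$$b=k+\tfrac12,\qquad p^2=z(z-\mu),\qquad \omega^2=zV_0-b^2,\qquad z_c=b^2/V_0. \tag{9}$$

For $\operatorname{Im}z>0$ we choose $\operatorname{Im}p>0$ and $\operatorname{Im}\omega>0$. Real $z$ are reached as limits from above. Define

$$I_\infty=\{z\in\mathbb R: z(z-\mu)>0\},\qquad I_0=(z_c,\infty).$$

On $I_\infty$ the momentum $p$ is real and has the sign of $z$ and of $2z-\mu$. On $I_0$ we have $z>0$ and $\omega>0$. We call $0$, $\mu$ and $z_c$ the thresholds.

## 3. The Jost solution method

We use the following standard facts [15]. Let $q$ be integrable near $+\infty$, and let $\lambda\neq0$ with $\operatorname{Im}\lambda\ge0$. The equation $Y''+\lambda^2Y=qY$ has a solution given by the convergent iteration of

$$Y(x)=e^{i\lambda x}+\int_x^\infty\frac{\sin\lambda(x'-x)}{\lambda}\,q(x')Y(x')\,dx'. \tag{10}$$

Both $e^{-i\lambda x}Y-1$ and $e^{-i\lambda x}Y'-i\lambda$ are $O(\int_x^\infty|q|)$, locally uniformly in the parameters. The solution is continuous in the parameters, and analytic in them where $\operatorname{Im}\lambda>0$. A second solution behaves, together with its derivative, like $e^{-i\lambda x}$. If $\lambda=0$ and $xq$ is integrable, there are solutions with $(Y,Y')\to(1,0)$ and with $(Y/x,Y')\to(1,1)$.

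At infinity we apply this to Eq. (8) with $\lambda=p$, and obtain a solution $f_\infty\sim e^{ipr}$. Near the origin we put $x=-\ln r$ and $u=r^{1/2}y(x)$. Then

$$y_{xx}=Qy,\qquad Q=b^2+zr^2W-p^2r^2=-\omega^2+O(e^{-\delta x}), \tag{11}$$

$$v=\frac{by-y_x}{z\,r^{1/2}},\qquad \int|v|^2dr=\frac1{|z|^2}\int|by-y_x|^2dx. \tag{12}$$

Taking $\lambda=\omega$ gives a solution $f_0\sim r^{1/2-i\omega}$. The corresponding spinors satisfy

$$\Psi_\infty=e^{ipr}\Big[\Big(1,\frac{ip}z\Big)+O(r^{-1})\Big],\qquad r^{1/2}\Psi_0=e^{i\omega x}\Big[\Big(0,\frac{b-i\omega}{z}\Big)+O(e^{-\delta x})\Big] \tag{13}$$

at their respective ends.

For the IQY potential, $r=0$ is a regular singular point and the only finite one. Thus $f_0=r^{1/2-i\omega}\mathcal S(r,\omega)$, where $\mathcal S=\sum_{j\ge0} d_jr^j$ converges for all $r$, with $d_{-1}=0$, $d_0=1$ and

$$j(j-2i\omega)\,d_j=-p^2d_{j-2}-zV_0\sum_{l=1}^j\frac{(-2\alpha)^l}{l!}\,d_{j-l}. \tag{14}$$

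The Jost function is the constant Wronskian

$$D=f_\infty f_0'-f_0f_\infty'. \tag{15}$$

For real $z$ the current $\operatorname{Im}(\bar uv)$ does not depend on $r$. Away from the thresholds, Eq. (13) shows that the current of $\Psi_\infty$ is $p/z>0$ on $I_\infty$ and that of $\Psi_0$ is $-\omega/z<0$ on $I_0$. Outside these sets the respective solution is real and its current vanishes. Hence $\Psi_0$ and $\Psi_\infty$ cannot be proportional on $I_0\cup I_\infty$, and **$D\neq0$ there**. Taking Wronskians gives

$$\Psi_0=\frac{iD}{2p}\overline{\Psi}_\infty+B_\infty\Psi_\infty\ \text{ on }I_\infty,\qquad \Psi_\infty=\frac{iD}{2\omega}\overline\Psi_0+B_0\Psi_0\ \text{ on }I_0, \tag{16}$$

with coefficients $B_\infty$ and $B_0$ continuous in $z$ away from the thresholds.

## 4. Solutions of the Dirac equation

### 4.1. Spectrum and eigenfunctions

*Self-adjointness.* For $z\ne0$ we have $b^2+\omega^2=zV_0\neq0$, so $b\pm i\omega\ne0$. By Eq. (12) and Section 3, there are two possibilities near the origin:

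- If $\operatorname{Im}\omega>0$, the square-integrable solutions are exactly the multiples of $\Psi_0$.
- If $\omega$ is real, including $\omega=0$, no nonzero solution is square integrable.

Near infinity the same statements hold with $p\ne0$ and $\Psi_\infty$.

For nonreal $z$, each endpoint thus has a solution that is not square integrable. By Weyl's limit-point criterion [16], $h$ is essentially self-adjoint on $C_c^\infty((0,\infty);\mathbb C^2)$. We write $h$ also for its closure. In particular $D\neq0$ for $\operatorname{Im}z>0$.

*Eigenvalues.* At $z=0$ the second row of Eq. (7) gives $u=cr^{-k}$, which is square integrable on $(0,\infty)$ only if $c=0$. The first row then gives $v=c'r^k$, so $c'=0$ too. Any eigenvalue must therefore satisfy

$$z\ne0,\qquad z<z_c,\qquad p^2\le0,$$

and its eigenfunction is $\Psi_0$. Suppose now that

$$\mu\ge0\ \text{ and }\ W\ge-V_0/r^2,\qquad\text{or}\qquad \mu\le0\ \text{ and }\ W\le0. \tag{17}$$

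In the first case $z>0$ and $Q\ge b^2-zV_0>0$. In the second case $z<0$ and $Q\ge0$. In both cases $(y^2)_{xx}=2y_x^2+2Qy^2\ge0$.

A nonnegative convex function that tends to zero as $x\to+\infty$ is nonincreasing. Hence $u^2=ry^2\ge cr$ for large $r$, with $c>0$, and $u$ is not square integrable. So condition (17) excludes all eigenvalues. The IQY potential satisfies it for every $\mu$.

*Continuous spectrum.* For compactly supported $\chi$ and $\operatorname{Im}z>0$, variation of constants gives

$$\Xi=(h-z)^{-1}\chi=\frac zD\Big[\Psi_\infty(r)\int_0^r\Psi_0\cdot\chi+\Psi_0(r)\int_r^\infty\Psi_\infty\cdot\chi\Big], \tag{18}$$

where the dot product involves no conjugation. This extends continuously to the real axis, except at the thresholds and at the zeros of $D$. Those zeros lie in the gap $\mathbb R\setminus\overline{I_0\cup I_\infty}$. There $D$ is analytic, so they are isolated, and they are eigenvalues.

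At any other real $z$, integration by parts shows that $\operatorname{Im}\langle\chi,\Xi\rangle$ equals the current of $\Xi$ at infinity minus its current at the origin. Define

$$\Phi_\infty=\sqrt{\frac{pz}{\pi}}\,\frac{\Psi_0}{D}\ \text{ on }I_\infty,\qquad \Phi_0=\sqrt{\frac{\omega z}{\pi}}\,\frac{\Psi_\infty}{D}\ \text{ on }I_0,\qquad c_j(z)=\int_0^\infty\Phi_j\cdot\chi\,dr, \tag{19}$$

with $\Phi_j=0$ outside $I_j$. The currents found in Section 3 then give

$$\pi^{-1}\operatorname{Im}\langle\chi,\Xi\rangle=|c_\infty|^2+|c_0|^2. \tag{20}$$

By Stone's formula [17], the spectral measure of $\chi$ has the density (20) outside a countable set. There is consequently no singular continuous spectrum. By polarization, $\chi\mapsto(c_\infty,c_0)$ extends to an isometry from the absolutely continuous subspace into $L^2(I_\infty)\oplus L^2(I_0)$, and it carries $h$ into multiplication by $z$.

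This isometry is onto. Its range is closed and invariant under multiplication by bounded functions of $z$. If $(a_\infty,a_0)$ is orthogonal to the range, testing with a countable dense family of $\chi$ gives $\bar a_\infty\Phi_\infty+\bar a_0\Phi_0=0$ for almost every $z$. Since $D\ne0$, the solutions $\Psi_0$ and $\Psi_\infty$ are independent, and $a_\infty=a_0=0$. We have proved the following.

**Theorem 1.** *Let $W$ satisfy (4) with $V_0>0$, and let $k,\mu$ be real. Then $h$ is essentially self-adjoint and has no singular continuous spectrum. Its absolutely continuous spectrum is $\overline{I_0\cup I_\infty}$, with multiplicity two on $I_0\cap I_\infty$ and one elsewhere. The functions (19) diagonalize its absolutely continuous part. Its eigenvalues are the zeros of $D$ in the gap and possibly the point $\mu$. Under condition (17), and in particular for the IQY potential, there are no eigenvalues.*

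Summing over $\kappa$, the three-dimensional IQY Hamiltonian is essentially self-adjoint on $C_c^\infty(\mathbb R^3\setminus\{0\};\mathbb C^4)$, and its spectrum is purely absolutely continuous.

### 4.2. Pspin symmetric case

For the IQY potential with $2M+C_{ps}>0$, Eq. (5) gives the spectrum $(-\infty,-M]\cup[M+C_{ps},\infty)$. The branch due to the centre starts at

$$E_c(\kappa)=M+C_{ps}+\frac{(\kappa+H-\frac12)^2}{V_0}, \tag{21}$$

and above this energy the multiplicity in the channel $\kappa$ is two.

### 4.3. Spin symmetric case

For the IQY potential with $C_s<2M$, Eq. (6) gives in the channel $\kappa$ the spectrum

$$(-\infty,\,C_s-M]\cup[\min(M,E_c),\,\infty),\qquad E_c(\kappa)=C_s-M+\frac{(\kappa+H+\frac12)^2}{V_0}. \tag{22}$$

The new branch can now enter the mass gap. The gap of the full Hamiltonian has width

$$\min\Big\{2M-C_s,\ \frac1{V_0}\min_{\kappa\ne0}\big(\kappa+H+\tfrac12\big)^2\Big\}. \tag{23}$$

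If $H+\frac12$ is a nonzero integer, the spectrum is the whole real line, however small $V_0>0$ may be.

### 4.4. Fall to the centre

Let $\chi$ lie in the absolutely continuous subspace. By Theorem 1,

$$\psi_t=e^{-ith}\chi=\int e^{-itz}\big(c_\infty\overline\Phi_\infty+c_0\overline\Phi_0\big)\,dz .$$

We determine the distribution of position as $t\to+\infty$. By density and unitarity, we may take the $c_j$ continuous, with compact supports that avoid the thresholds.

Insert Eqs. (16) and (13). The remainders, and the solutions at an end where they decay, are bounded by a fixed square-integrable function of $r>1$ or of $x>0$. Their contributions tend to zero at each point by the Riemann-Lebesgue lemma, and hence in norm by dominated convergence. What remains are incoming waves, containing $e^{-ipr}$ or $e^{-i\omega x}$, and the two outgoing waves

$$\begin{aligned}&-i\int e^{i(pr-tz)}\frac{\sqrt{pz/\pi}}{2p}\Big(1,\frac{ip}z\Big)c_\infty\,dz&&\text{in }\psi_t,\quad r>1,\\ &-i\int e^{i(\omega x-tz)}\frac{\sqrt{\omega z/\pi}}{2\omega}\Big(0,\frac{b-i\omega}z\Big)c_0\,dz&&\text{in }r^{1/2}\psi_t,\quad x>0.\end{aligned} \tag{24}$$

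Each of these waves is a free packet $(2\pi)^{-1/2}\int e^{i(\lambda X-tz(\lambda))}a(\lambda)\,d\lambda$ in the variable $X=r$ or $X=x$. For such a packet on the whole line, the characteristic function of $X/t$ is

$$\int\overline{a(\lambda+\theta/t)}\cdot a(\lambda)\,e^{it[z(\lambda+\theta/t)-z(\lambda)]}d\lambda\ \longrightarrow\ \int|a|^2e^{i\theta z'(\lambda)}d\lambda .$$

Thus $X/t$ is asymptotically distributed as the group velocity. The outgoing velocities are

$$\frac{dz}{dp}=\frac{2p}{2z-\mu}>0,\qquad \frac{dz}{d\omega}=\frac{2\omega}{V_0}>0 .$$

The incoming waves have the opposite velocities, so their norm on the half-line tends to zero. Finally, the identities

$$\frac{z}{2p}\Big(1+\frac{p^2}{z^2}\Big)\frac{dz}{dp}=1,\qquad \frac z{2\omega}\,\frac{b^2+\omega^2}{z^2}\,\frac{dz}{d\omega}=1$$

show that $|a|^2d\lambda$ equals $|c_\infty|^2dz$ and $|c_0|^2dz$ for the two waves (24). This proves:

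**Theorem 2.** *Under the hypotheses of Theorem 1, let $\chi$ lie in the absolutely continuous subspace. For every bounded continuous $\varphi$, as $t\to+\infty$,*

$$\begin{aligned}\int_1^\infty\varphi\Big(\frac rt\Big)|\psi_t|^2dr&\to\int_{I_\infty}\varphi\Big(\frac{2p}{2z-\mu}\Big)|c_\infty|^2dz,\\ \int_0^1\varphi\Big(\frac{-\ln r}t\Big)|\psi_t|^2dr&\to\int_{I_0}\varphi\Big(\frac{2\omega}{V_0}\Big)|c_0|^2dz.\end{aligned} \tag{25}$$

For the IQY potential this covers every state. The particle escapes with probability $\|c_\infty\|^2$ and collapses with the remaining probability $\|c_0\|^2$. At energy $E$ the collapse follows the law $\ln r\sim-2t\sqrt{(E-E_c)/V_0}$. In the spin limit, a state with energies inside the mass gap collapses with certainty.

### 4.5. Capture probability

We now take the IQY potential and $z\in I_0\cap I_\infty$. By Eq. (16), $\Psi_0$ describes a wave incident from infinity, and the captured fraction of its current is exactly

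$$T=4p\omega/|D|^2. \tag{26}$$

To evaluate this, put

$$\rho=pr,\qquad m=\omega^2+\tfrac14,\qquad \eta=\frac{\alpha zV_0}{p},\qquad \epsilon=\frac{2\alpha^2V_0}{z-\mu}.$$

Without approximation, Eq. (8) reads

$$u_{\rho\rho}+(P+s)u=0,\qquad P=1-\frac{2\eta}\rho+\frac m{\rho^2},\qquad s=2\epsilon\int_0^1(1-\tau)e^{-2\alpha\tau\rho/p}d\tau. \tag{27}$$

The function $s$ decreases from $\epsilon$ to $0$.

For $s=0$, the outgoing solution $\phi$ with $\operatorname{Im}(\bar\phi\phi_\rho)=1$ is a multiple of the Whittaker function $W_{-i\eta,i\omega}(-2i\rho)$. Near the origin,

$$\phi\simeq\sqrt{\rho/\omega}\,\big(\tilde A\rho^{i\omega}+\tilde B\rho^{-i\omega}\big),\qquad|\tilde A|^2-|\tilde B|^2=1.$$

The classical connection formula [18], with $|\Gamma(\frac12+it)|^2=\pi/\cosh\pi t$, gives

$$|\tilde B/\tilde A|^2=e^{-2\pi\omega}\,\frac{\cosh\pi(\omega+\eta)}{\cosh\pi(\omega-\eta)}.$$

By Eqs. (16) and (26), the capture probability for $s=0$ is therefore

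$$T_C=|\tilde A|^{-2}=\frac{2\sinh2\pi\omega}{e^{2\pi\omega}+e^{2\pi\eta}}. \tag{28}$$

We control the effect of $s$ by a variation estimate of the kind used by Visser [19]. Write $\phi=\sqrt N e^{i\xi}$, so that $\xi_\rho=1/N$, and put $f_\infty=\sqrt N\,w(\xi)$. Then

$$w_{\xi\xi}+K^2w=0,\qquad K^2=1+sN^2,\qquad \operatorname{Im}(\bar ww_\xi)=1 .$$

Let $\mathcal I=\frac12(K|w|^2+|w_\xi|^2/K)$, which tends to $1$ as $\rho\to\infty$. Since $|w||w_\xi|\ge1$,

$$|\mathcal I_\xi|=\tfrac12\big|(\ln K)_\xi\big|\,\big|K|w|^2-|w_\xi|^2/K\big|\le\big|(\ln K)_\xi\big|\sqrt{\mathcal I^2-1}. \tag{29}$$

Near the origin $N=O(\rho)$, so $\xi\to-\infty$ and $K^2-1$ is integrable in $\xi$. Hence $w=Ae^{i\xi}+Be^{-i\xi}+o(1)$, with $|A|=\cosh\vartheta$ and $|B|=\sinh\vartheta$ for some $\vartheta\ge0$, and $\mathcal I\to\cosh2\vartheta$. Integrating Eq. (29) gives

$$2\vartheta\le\operatorname{Var}\ln K\le\tfrac12\operatorname{Var}(sN^2)\le\tfrac32\,\epsilon\,(\operatorname{Var}N)^2,$$

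where $\operatorname{Var}$ is the total variation on $(0,\infty)$ and we used $N(0)=0$. Appendix A shows that $\operatorname{Var}N$ is bounded uniformly in $\omega$ when $\eta$ is bounded.

Near the origin $f_\infty\simeq A\phi+B\bar\phi$, so $T=|A\tilde A+B\overline{\tilde B}|^{-2}$. Because $|\tilde B|<|\tilde A|$, it follows that $e^{-2\vartheta}\le T/T_C\le e^{2\vartheta}$.

The spin-averaged capture cross section is $\sigma=(\pi/p^2)\sum_\kappa|\kappa|T_\kappa$, summed over the channels with $b^2<zV_0$. As $z\to+\infty$, we have $\eta\to\alpha V_0$ and $\epsilon=O(1/z)$. Channels with $|b|\le\sqrt{zV_0}-1$ have $\omega^2\ge\sqrt{zV_0}$, hence $T_\kappa=1+O(1/z)$. The number of other open channels is bounded, and they contribute $O(\sqrt z)$. The sum is thus $zV_0+O(\sqrt z)$, and we arrive at:

**Theorem 3.** *For each $\eta_0$ there is a constant $C$, depending only on $\eta_0$, such that for the IQY potential, all $\kappa$ and $H$, and all $z\in I_0\cap I_\infty$ with $\eta\le\eta_0$,*

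$$\Big|\ln\frac T{T_C}\Big|\le C\,\frac{\alpha^2V_0}{z-\mu}. \tag{30}$$

*In both symmetry limits, at fixed parameters and as $E\to+\infty$,*

$$\sigma=\frac{\pi V_0}{E}\big[1+O(E^{-1/2})\big]. \tag{31}$$

The bound (30) is relative, and it remains valid down to the threshold $\omega=0$.

### 4.6. Bound states with a hard core

True levels appear if the singularity is removed. Consider the IQY potential in the spin limit, with $0<z_c<\mu$. Let $h_R$ be the operator (7) on $(R,\infty)$ with $u(R)=0$. Its eigenvalues in the gap $(0,\mu)$ are the zeros of $f_\infty(R)$. None lies in $(0,z_c]$, because there $Q\geq0$ and the convex function $y^2$ would vanish at both ends.

Fix $z_*\in(z_c,\mu)$ and put $\omega_*=\omega(z_*)$. By Eq. (14), $D$ is analytic in $\omega$ near $[-\omega_*,\omega_*]$, and $D(-\omega)=\overline{D(\omega)}$ on that interval. We already know that $D\ne0$ for $\omega\neq0$. At $\omega=0$,

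$$Q=b^2(1-e^{-2\alpha r})+\beta_c^2r^2>0,\qquad \beta_c^2=z_c(\mu-z_c). \tag{32}$$

The functions $r^{-1/2}f_0$ and $r^{-1/2}f_\infty$ are then positive, the first increasing and the second decreasing in $r$. Hence $D(0)>0$. The phase of $D$ is therefore odd and analytic, and we define a length $r_0$ by

$$\arg D=-\omega\ln r_0+O(\omega^3).$$

Since $f_\infty$ is real, Eq. (16) gives $f_\infty=\operatorname{Im}(\overline Df_0)/\omega$. For small $R$, the exact energy equation is consequently

$$\omega\ln(1/R)-\arg D(\omega)+\arg\mathcal S(R,\omega)=n\pi,\qquad n=1,2,\dots \tag{33}$$

The last phase is odd in $\omega$ and its $\omega$-derivative is $O(R)$. So the left side increases strictly from zero on $[0,\omega_*]$ when $R$ is small, and $n$ numbers the levels in order. With $L=\ln(r_0/R)$, Eq. (33) becomes

$$\omega_nL=n\pi+O(\omega_n^3+R\omega_n).$$

It follows that $\omega_n=O(n/L)$ and $\omega_n^2=(n\pi/L)^2+O(n^4/L^5)$.

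The length $r_0$ can be bounded explicitly. Letting $\omega\to0$ gives $r^{-1/2}f_\infty\simeq D(0)(x+\ln r_0)$ near the origin. Suppose $Q_1\ge Q_2>0$, and let $y_1,y_2$ be the positive solutions that decay as $r\to\infty$, normalized so that $y_j\simeq x+\ln r_j$. Then

$$\ln(r_2/r_1)=\int(Q_1-Q_2)\,y_1y_2\,dx\ge0 .$$

The function (32) lies between $\beta_c^2r^2$ and $\beta_c^2r^2+2\alpha b^2r$. The corresponding solutions $u$ are $W_{-a,0}(2\beta_cr)$ with $a=0$ and $a=\alpha b^2/\beta_c$. Near the origin they are proportional to $r^{1/2}[\ln(2\beta_cr)+\psi_\Gamma(\frac12+a)+2\gamma]$, where $\psi_\Gamma$ is the digamma function and $\gamma$ is Euler's constant [18]. Altogether we obtain:

**Theorem 4.** *Let $C_s-M<E_c<E_*<M$. For small $R$, the levels of the hard-core IQY problem in the channel $\kappa$ and the interval $(C_s-M,E_*]$ are given exactly by Eq. (33). Their number is $\pi^{-1}\sqrt{V_0(E_*-E_c)}\,L+O(1)$, and uniformly for these levels*

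$$E_{n\kappa}=C_s-M+\frac1{V_0}\Big[\big(\kappa+H+\tfrac12\big)^2+\frac{\pi^2n^2}{L^2}\Big]+O\Big(\frac{n^4}{L^5}\Big), \tag{34}$$

*where $L=\ln(r_0/R)$ and*

$$-\psi_\Gamma\Big(\frac12+\frac{\alpha b^2}{\beta_c}\Big)\le\ln(2\beta_cr_0)+2\gamma\le-\psi_\Gamma\Big(\frac12\Big).$$

The leading behaviour $\omega_n\simeq n\pi/L$ parallels Shabad's box spectrum for the coupling constant [13]. Here it quantizes the energy.

The limit $R\to0$ does not depend on the type of core. Let $h_R$ be any self-adjoint operator that agrees with $h$ on test functions supported in $r>R$. For each test function $\chi$ and small $R$, we have $(h_R-i)^{-1}(h-i)\chi=\chi$. The vectors $(h-i)\chi$ are dense by Theorem 1, so the resolvents converge strongly. The time evolutions then converge strongly as well [17].

### 4.7. Some remarks and numerical results

The energy equations (30) and (38) of Ref. [5] have the form

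$$\big(n+\tfrac12+\nu+\varsigma\big)^2=\varsigma^2-zV_0,\qquad \nu=\sqrt{b^2-zV_0},\qquad \varsigma=\frac{\sqrt{-p^2}}{2\alpha}.$$

For $\nu,\varsigma\ge0$ the left side exceeds $\nu^2+\varsigma^2\ge\varsigma^2-zV_0$. These equations thus have no admissible root, in agreement with Theorem 1. Reversing the sign of $\varsigma$, as in Ref. [6], selects a wave function that grows at infinity.

The parameters of Ref. [5] are $V_0=1$ fm and, in fm$^{-1}$, $M=5$, $C_{ps}=-5.5$ and $C_s=6$. For both $H=0$ and $H=5$, the exact gaps are $(-5,-0.5)$ in the pspin limit and $(1,1.25)$ in the spin limit. The tabulated energies of Ref. [5] lie in $(-0.5,-0.47)$ and $(0.97,1]$, respectively, so all of them belong to the continuum.

The generalized potential $-V_0(1-e^{-\alpha r}/r)^2$ of Ref. [6] satisfies (4) once its constant term is absorbed into $\mu$. In the spin limit with $V_0>0$ and $2M-C_s\ge V_0$, which includes the parameters used there, it also satisfies (17) and has no bound states.

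The tensor interaction does split the doublets, through their thresholds. Eqs. (21) and (22) give exactly

$$E_c(\tilde l+1)-E_c(-\tilde l)=\frac{2H(2\tilde l+1)}{V_0},\qquad E_c(l)-E_c(-l-1)=\frac{2H(2l+1)}{V_0} \tag{35}$$

for pspin and spin doublets, respectively. The splitting is independent of $\alpha$ and $M$. When both members of a spin doublet satisfy the hypothesis of Theorem 4, it is also the limit of their level splitting as $R\to0$. Table 1 lists values of these closed formulas.

**Table 1.** Spin-limit thresholds $E_c$ in fm$^{-1}$, from Eq. (22), for the parameters of Ref. [5]. The pspin thresholds of the doublet $(-\tilde l,\tilde l+1)$ with $\tilde l=l$ are lower by $1.5$.

| $l$ | $\kappa$ | $H=0$, both members | $H=5$, $\kappa<0$ | $H=5$, $\kappa>0$ |
|---|---|---|---|---|
| 1 | $-2,\ 1$ | 3.25 | 13.25 | 43.25 |
| 2 | $-3,\ 2$ | 7.25 | 7.25 | 57.25 |
| 3 | $-4,\ 3$ | 13.25 | 3.25 | 73.25 |
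| 4 | $-5,\ 4$ | 21.25 | 1.25 | 91.25 |

## 5. Conclusion

We have found the exact spectrum, eigenfunction expansion and long-time dynamics of the Dirac-IQY problem with Coulomb-like tensor coupling in both symmetry limits. The potential binds nothing. Above the thresholds (21) and (22), the centre opens a channel in which the particle collapses exponentially under a uniquely defined unitary evolution. The capture probability is given by Eq. (28) within the bound (30). A hard core replaces the continuum inside the gap by the levels (34), and the tensor term splits the doublets according to Eq. (35). These results assume exact symmetry, and potentials with an unscreened Coulomb tail are not covered.

## Appendix A: Uniform bound for the Whittaker amplitude

We show that $\operatorname{Var}N\le C$ for $N=|\phi|^2$, all $\omega>0$ and $0\le\eta\le\eta_0$. Constants $C$ depend only on $\eta_0$. Put $\rho_0=1+4\eta_0$ and recall that $m>\frac14$.

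*The region $\rho\ge\rho_0$.* Here $\frac12+m/\rho^2\le P\le1+m/\rho^2$. The Liouville-Green theorem [20] gives, up to a constant phase,

$$\phi=P^{-1/4}e^{i\int\sqrt P\,d\rho}(1+\varepsilon_1),\qquad |\varepsilon_1|,\ P^{-1/2}|\varepsilon_1'|\le e^{\mathcal V(\rho)}-1, \tag{A1}$$

where $\mathcal V(\rho)=\int_\rho^\infty|P^{-1/4}(P^{-1/4})''|$. The integrand is at most

$$C\,(m\rho^{-4}+\rho^{-3})P^{-3/2}\le C\,\frac{m/\rho+1}{(\rho^2+m)^{3/2}} .$$

Since

$$\int_0^\infty\frac{m+\rho}{(\rho^2+m)^{3/2}}\,d\rho=1+m^{-1/2}\le3,$$

both $\mathcal V(\rho_0)$ and $\int_{\rho_0}^\infty\mathcal V\,d\rho$ are bounded by $C$. Eq. (A1) then gives $|N'|\le C|(P^{-1/2})'|+C\mathcal V$. The function $P^{-1/2}$ is bounded by $\sqrt2$ and has at most one extremum. Hence $N$ has variation at most $C$ on $[\rho_0,\infty)$.

*The region $\rho\le\rho_0$.* Write $\phi=\sqrt\rho\,Y$, and let a dot denote $d/d\ln\rho$. Then

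$$\ddot Y+(\omega^2+\rho^2-2\eta\rho)Y=0 .$$

Put $J=|\dot Y|^2+m|Y|^2$. From $2|Y||\dot Y|\le J/\sqrt m\le2J$ we get

$$|\dot J|\le\big(\tfrac12+2\rho^2+4\eta\rho\big)J. \tag{A2}$$

At $\rho_0$ the function $P$ is comparable with $m$ and $|P'/P|\le C$, so Eq. (A1) gives $J(\rho_0)\le C\sqrt m$. Integrating Eq. (A2) yields $J\le C\sqrt m\,\rho^{-1/2}$. Therefore

$$|N'|\le|Y|^2+2|Y||\dot Y|\le \frac Jm+\frac J{\sqrt m}\le C\rho^{-1/2},$$

which is integrable on $(0,\rho_0]$. This completes the proof.
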